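\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem*{definition}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\sD}{\mathsf D}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sU}{\mathsf U}
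\newcommand{\Pch}{\mathbb P^{\rm ch}}

\title{Exact Stability Exponents of Subspaces\\ for Quantum Stochastic Master Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the almost sure rate at which a continuously monitored finite dimensional quantum system approaches an invariant subspace. For every jump--diffusion stochastic master equation, with perfect or imperfect detection, and every initial state, the Lyapunov exponent of the population outside the subspace exists as a limit and takes finitely many values. The optimal uniform rate is the minimum of finitely many terms, each the sum of a mean decay rate and a relative entropy rate between measurement records. This replaces the bounds of Benoist, Pellegrini and Ticozzi by the exact value and removes their positivity assumption. We describe the dependence on the initial state, with a closed formula for all diffusive equations. We also give a finite algebraic test, necessary and sufficient, for the almost sure rate to exceed the mean rate.
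\end{abstract}

\section{Introduction}

\textbf{General context:} Dissipative preparation of a pure state or of a code space works by making a subspace attractive. When the output fields are monitored, such a protocol has two speeds. One is that of the averaged state, which is read from the spectrum of a Lindblad generator. The other is that of the conditional state in a single run. Benoist, Pellegrini and Ticozzi \cite{BPT} proved that the second is at least the first, gave a further bound under a positivity assumption, and computed the almost sure rate for a qubit. The survey \cite{LZGD} describes the related control literature.

Exact rates are also known for non demolition measurements \cite{BP}. For general measurements in discrete time, the speed at which a trajectory chooses among several invariant subspaces is bounded in \cite{ABP,BGP}. The almost sure bound of Benoist, Greggio and Pellegrini \cite{BGP} is expressed through relative entropy rates and is, with \cite{BPT}, the closest result to ours. It is one-sided, and it compares recurrent sectors with each other, so it gives no information when the stationary state is unique. The purpose of this paper is to find the exact rate in the problem of \cite{BPT}, in any dimension and with no assumption on the measurement.

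\bigskip

\noindent\textbf{Dynamics of interest:} Let $\cH$ be a Hilbert space of dimension $d<\infty$ and $\cS(\cH)$ its set of density matrices. We are given a Hamiltonian $H$ and finitely many operators $C_k$. The channels $k$ are divided into diffusive ones ($\sD$), counting ones ($\sJ$) and unobserved ones ($\sU$). With $G=-iH-\frac12\sum_kC_k^*C_k$, put
\begin{equation}\label{eq:ops}
\cL(X)=GX+XG^*+\sum_kC_kXC_k^*,\qquad \cD_i(X)=C_iX+XC_i^*,\qquad \cJ_j(X)=C_jXC_j^*,
\end{equation}
and $r_i(X)=\tr\cD_i(X)$, $v_j(X)=\tr\cJ_j(X)$. The stochastic master equation (SME) is
\begin{equation}\label{eq:SME}
d\rho=\cL(\rho)dt+\sum_{i\in\sD}\big(\cD_i(\rho)-r_i(\rho)\rho\big)dW_i+\sum_{j\in\sJ}\Big(\frac{\cJ_j(\rho)}{v_j(\rho)}-\rho\Big)\big(dN_j-v_j(\rho)dt\big),\qquad\rho(0)=\rho_0,
\end{equation}
with coefficients evaluated at $\rho(t-)$. The $W_i$ are independent Wiener processes and $N_j$ is a counting process of intensity $v_j(\rho(t-))$. The \emph{record} consists of the $N_j$ and of $Y_i(t)=W_i(t)+\int_0^tr_i(\rho(s))ds$. The equation of \cite{BPT} is the case $\sU=\emptyset$. A detector of efficiency $\eta$ corresponds to an observed channel $\sqrt\eta\,C$ and an unobserved channel $\sqrt{1-\eta}\,C$.

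A subspace is \emph{invariant} if $G$ and all the $C_k$ preserve it. This is equivalent to invariance under the mean evolution and under \eqref{eq:SME} \cite{TV,BPT}. Throughout, $\cH_S$ is a nonzero proper invariant subspace and $\cH_R=\cH_S^\perp$, with projectors $P_S,P_R$. We write $X_R$ for the compression of $X$ to $\cH_R$. Replacing $G,C_k$ by $G_R,C_{k,R}$ in \eqref{eq:ops} defines $\cL_R,\cD_{i,R},\cJ_{j,R},r_{i,R},v_{j,R}$. The quantity to be studied is
\[V(\rho)=\tr(P_R\rho).\]

Let $-\alpha_0$ be the spectral abscissa of $\cL_R$, that is, the largest real part of its eigenvalues. The subspace $\cH_S$ is globally asymptotically stable (GAS), meaning that $V(e^{t\cL}\rho)\to0$ for all $\rho$, exactly when $\alpha_0>0$. In that case the main theorem of \cite{BPT} states that
\begin{equation}\label{eq:old}
\limsup_{t\to\infty}\frac1t\ln V(\rho(t))\le-\beta\quad\text{a.s., for every }\rho_0,
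\end{equation}
with $\beta=\alpha_0$. It also gives \eqref{eq:old} with $\beta=\beta_0:=\max(\alpha_0,\alpha_0'+\alpha_1)$ under the following hypothesis.
\begin{quote}
\textbf{Assumption SP:} $C_{j,R}$ is invertible for every $j\in\sJ$.
\end{quote}
Here $\alpha_0'$ and $\alpha_1$ are the minima, over $\rho\in\cS(\cH_S)$ and $\sigma\in\cS(\cH_R)$, of $-\tr\cL_R(\sigma)$ and of
\[
\alpha(\rho,\sigma)=\frac12\sum_{i\in\sD}\big(r_i(\rho)-r_{i,R}(\sigma)\big)^2+\sum_{j\in\sJ}\Big(v_{j,R}(\sigma)-v_j(\rho)+v_j(\rho)\ln\frac{v_j(\rho)}{v_{j,R}(\sigma)}\Big).
\]
We use the conventions $\ln0=-\infty$, $0\ln(0/y)=0$, and $x\ln(x/0)=\infty$ for $x>0$.

\bigskip

\noindent\textbf{Main results:} The exact rate involves two finite families of stationary laws for the record.

The first family describes what is observed at large times. The supports of the stationary states span an orthogonal sum of minimal invariant subspaces $\cH_a$, each carrying a unique stationary state $\pi_a$. Let $\PP_a$ be the law of the record for $\rho_0=\pi_a$. As in \cite{BGP}, we identify indices with the same law and call the classes \emph{sectors}. The time averages of the record single out a random sector $\Gamma$, whose distribution is given in Lemma \ref{lem:Gamma}.

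The second family describes what would be observed if the system never left $\cH_R$. Call $\cW\subset\cH_R$ \emph{$R$-invariant} if $G_R$ and all the $C_{k,R}$ preserve it. Choose a maximal chain $\{0\}=\cW_0\subsetneq\dots\subsetneq\cW_m=\cW$ of $R$-invariant subspaces. The spaces $\cH_b=\cW_b\ominus\cW_{b-1}$ are the \emph{factors} of $\cW$. The compressions $G_b,C_{k,b}$ to a factor define $\cL_b,\cD_{i,b},\cJ_{j,b}$ by \eqref{eq:ops}, and have no common nontrivial invariant subspace. Perron--Frobenius theory therefore gives $\delta_b\in\mathbb R$ and $K_b,\sigma_b>0$ with
\[\cL_b(\sigma_b)=-\delta_b\sigma_b,\qquad\cL_b^*(K_b)=-\delta_bK_b,\qquad\tr(K_b\sigma_b)=1.\]
The Doob transformed operators (see e.g.\ \cite{GL})
\begin{equation}\label{eq:Doob}
K_b^{1/2}(G_b+\tfrac12\delta_b)K_b^{-1/2},\qquad K_b^{1/2}C_{k,b}K_b^{-1/2}
\end{equation}
define an SME on $\cH_b$ with stationary state $\pi_b=K_b^{1/2}\sigma_bK_b^{1/2}$. Let $\PP_b$ be the law of its stationary record. The letter $a$ will always denote a sector and $b$ a factor.

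\begin{definition}
Let $D_n(\PP_a\|\PP_b)$ be the relative entropy of the laws of the record on $[0,n]$. We set
\[h(a|b)=\lim_{n\to\infty}\frac1nD_n(\PP_a\|\PP_b)\in[0,\infty],\qquad\beta_a(\cW)=\min_{b\text{ factor of }\cW}\big(\delta_b+h(a|b)\big),\]
with $\beta_a(\{0\})=\infty$, and
\[\beta_a=\beta_a(\cH_R),\qquad\beta_*=\min_a\beta_a.\]
\end{definition}
Proposition \ref{prop:top} shows that the limit exists and that $\beta_a(\cW)$ does not depend on the chain.

\begin{thm}[Existence and optimal value of the exponent]\label{thm:exact}
There is a finite set $\Sigma\subset[\beta_*,\infty]$ such that, for every $\rho_0$, the limit
\[\Lambda=-\lim_{t\to\infty}\frac1t\ln V(\rho(t))\]
exists almost surely, belongs to $\Sigma$ and satisfies $\Lambda\ge\beta_\Gamma$. Moreover:
\begin{enumerate}[(1)]
\item For every $\rho_0>0$, and for almost every pure $\rho_0$, each event $\{\Lambda=\beta_a\}$ has positive probability. Thus \eqref{eq:old} holds if and only if $\beta\le\beta_*$.
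\item If \textbf{SP} holds and $\rho_{0,R}>0$, then $\Lambda=\beta_\Gamma$ almost surely.
\end{enumerate}
\end{thm}

For other initial states, $\Lambda$ can be read from the trajectory by finitely many linear tests. The answer becomes a closed formula under an aperiodicity condition on the counting channels, which is void for diffusive equations.
\begin{quote}
\textbf{Assumption AP:} The $C_j$, $j\in\sJ$, are invertible. If the $C_{j,R}$, $j\in\sJ$, permute a finite family of subspaces of $\cH_R$, each preserved by $G_R$ and by the $C_{k,R}$ with $k\notin\sJ$, then they fix every member of the family.
\end{quote}

\begin{thm}[The exponent of every initial state]\label{thm:every}\
\begin{enumerate}[(1)]
\item There is a finite family $\mathsf T$ of triples $(\cE,\cW,\lambda)$, with subspaces $\cE\subset\cH$, $\cW\subset\cH_R$ and $\lambda\in\Sigma$, such that for every $\rho_0$, almost surely, for all large integers $n$,
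\begin{equation}\label{eq:tests}
\Lambda=\max\big\{\lambda\ :\ (\cE,\cW,\lambda)\in\mathsf T,\ \tr(P_\cE\rho(n))>\tfrac12,\ \supp\rho_R(n)\subset\cW\big\}.
\end{equation}
Each $\cE$ is preserved by $G$ and the $C_k$ with $k\notin\sJ$, and each $\cW$ by their compressions to $\cH_R$. For each triple and $j\in\sJ$ there is $(\cE',\cW',\lambda)\in\mathsf T$ with $C_j\cE\subset\cE'$ and $C_{j,R}\cW\subset\cW'$.
\item Assume \textbf{AP}, for instance $\sJ=\emptyset$. Let $\cW(\rho_0)$ be the smallest $R$-invariant subspace containing $\supp\rho_{0,R}$. Then, for every $\rho_0$,
\[\Lambda=\beta_\Gamma\big(\cW(\rho_0)\big)\quad\text{a.s.}\]
\end{enumerate}
\end{thm}
This is an analogue of the non random filtration of Furstenberg--Kifer \cite{FK} and Hennion \cite{He} for independent matrices; see \cite{DG} for singular independent matrices. Here the noise has memory, its law depends on the initial state, and the matrices may be singular.

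The next result says exactly when monitoring improves the rate. Let $\cA_\circ=\cL$, $\cA_i=\cD_i$, $\cA_j=\cJ_j$, and $\cA^b_\circ=\cL_b+\delta_b$, $\cA^b_i=\cD_{i,b}$, $\cA^b_j=\cJ_{j,b}$. For a word $w$ in the alphabet $\{\circ\}\cup\sD\cup\sJ$, let $\cA_w$ and $\cA_w^b$ be the corresponding products. For $u\in\mathbb R^{\sD\cup\sJ}$, let $s(u)$ be the spectral abscissa of the tilted generator
\[\cL_R^u=\cL_R+\sum_{i\in\sD}\big(u_i\cD_{i,R}+\tfrac12u_i^2\big)+\sum_{j\in\sJ}(e^{u_j}-1)\cJ_{j,R},\]
and let $\mathbf m_a$ be the vector of mean signals $r_i(\pi_a)$, $v_j(\pi_a)$.

\begin{thm}[Gain over the mean rate]\label{thm:gain}\
\begin{enumerate}[(1)]
\item We have $\beta_*\ge\alpha_0$, with equality if and only if $\delta_b=\alpha_0$ and $\PP_b=\PP_a$ for some factor $b$ of $\cH_R$ and some sector $a$. The identity $\PP_b=\PP_a$ holds if and only if
\begin{equation}\label{eq:words}
\tr\cA_w(\pi_a)=\tr\big(K_b\,\cA^b_w(\sigma_b)\big)
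\end{equation}
for all words of length less than $(\dim\cH_a)^2+(\dim\cH_b)^2$.
\item If $\cH_S$ is GAS then, with or without \textbf{SP}, every sector satisfies
\[\beta_a\ \ge\ \sup_u\big(u\cdot\mathbf m_a-s(u)\big)\ \ge\ \beta_0.\]
\end{enumerate}
\end{thm}

We also obtain two further expressions for $\beta_*$. They are versions of the formulas of Arnold \cite{Ar} and Khasminskii \cite{Kh} for linear stochastic equations. The second uses the \emph{boundary process} $(\rho(t),\sigma(t))$ on $\cS(\cH_S)\times\cS(\cH_R)$. Its first component is a trajectory inside the target, and its second is a normalized $R$-block driven by the record of the first; see \eqref{eq:L}.

\begin{thm}[Moments and variational formula]\label{thm:moments}\
\begin{enumerate}[(1)]
\item For $0<q\le1$ the limit $\kappa(q)=-\lim_t\frac1t\ln\sup_{\rho_0}\EE[V(\rho(t))^q]$ exists, and any single $\rho_0>0$ gives the same limit. The function $\kappa$ is concave, $\kappa(1)=\alpha_0$, and
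\[\lim_{q\to0}\kappa(q)/q=\beta_*.\]
If $\beta_*=\alpha_0$, then $\kappa(q)=q\alpha_0$ for all $q$. Otherwise $\kappa(q)>q\alpha_0$ for all $q<1$.
\item If $\cH_S$ is GAS and \textbf{SP} holds, then
\[\beta_*=\min_\mu\int\big(-\tr\cL_R(\sigma)+\alpha(\rho,\sigma)\big)\,d\mu(\rho,\sigma),\]
where $\mu$ ranges over the invariant probability measures of the boundary process.
\end{enumerate}
\end{thm}
The constant $\alpha_0'+\alpha_1$ is thus what one obtains by replacing each term of this integrand by its minimum. For the distance to the target we deduce the following.

\begin{cor}\label{cor:dist}
Let $\Delta(\rho)=\|\rho-P_S\rho P_S\|$. Then
\[\limsup_{t\to\infty}\frac1t\ln\Delta(\rho(t))\le-\frac\Lambda2\quad\text{a.s.},\qquad\limsup_{t\to\infty}\frac1t\ln\sup_{\rho_0}\EE[\Delta(\rho(t))]\le-\kappa(\tfrac12).\]
If $\sU=\emptyset$, the second is a limit and an equality, and so is the first when $\rho_0$ is pure.
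\end{cor}
In particular, the $L^1$ rate $\alpha_0/2$ of \cite{BPT} is optimal in their setting if and only if $\beta_*=\alpha_0$.

\bigskip

Section 2 collects the facts we need on semigroups and cocycles. Section 3 sets up the laws of the record. Theorems \ref{thm:exact} and \ref{thm:every} are proved in Section 4, and the remaining results in Section 5. Section 6 gives examples. They show that $\beta_*/\beta_0$ is unbounded, that \textbf{AP} cannot be replaced by \textbf{SP}, and that no algorithm evaluates $\beta_*$ in all cases.

\section{Preliminary Results--Semigroups and Cocycles}

We rely on three known theorems.

\begin{thm}[Perron--Frobenius \cite{EHK,JPW}]\label{thm:PF}
Let $\mathcal K(X)=AX+XA^*+\sum_kB_kXB_k^*$ act on a matrix algebra, and let $-\delta$ be its spectral abscissa. Then $\mathcal K(\sigma)=-\delta\sigma$ for some state $\sigma$. If $A$ and the $B_k$ have no common nontrivial invariant subspace, then $\sigma>0$, and there is $K>0$ with $\mathcal K^*(K)=-\delta K$ and $e^{t(\mathcal K+\delta)}X\to\tr(KX)\sigma$ for all $X$.
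\end{thm}

\begin{thm}[\cite{BN}]\label{thm:rec}
The span of the supports of the stationary states of $\cL$ is an orthogonal sum of minimal invariant subspaces. Its projector $P_{\rm rec}$ satisfies $\tr(P_{\rm rec}e^{t\cL}\rho)\to1$ for every state $\rho$.
\end{thm}

For a completely positive map $\Psi$ put $|\Psi|=\tr\Psi(I)$. This is the sum of the squared Hilbert--Schmidt norms of its Kraus operators. It is submultiplicative, and it is comparable to any norm of $\Psi$ and to $\tr(K\Psi(X))$ for fixed $K,X>0$. For such maps the theorems of Furstenberg--Kesten and Oseledets, which do not require invertibility, read as follows.

\begin{thm}[{\cite[Section 1]{Ru}}]\label{thm:MET}
Let $\theta$ be an ergodic measure preserving map of a probability space, and $\Psi$ a random completely positive map with $\ln^+|\Psi|$ integrable. Put $\Psi_n(\omega)=\Psi(\theta^{n-1}\omega)\cdots\Psi(\omega)$. Then almost surely
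\[\frac1n\ln|\Psi_n|\to\chi(\Psi):=\lim_n\frac1n\EE\ln|\Psi_n|=\inf_n\frac1n\EE\ln|\Psi_n|\in[-\infty,\infty).\]
There is a deterministic finite subset of $[-\infty,\chi(\Psi)]$ such that, almost surely, for all $X\ge0$, the sequence $\frac1n\ln\tr\Psi_n(X)$ converges to one of its elements.
\end{thm}

The next lemma is classical for invertible matrices \cite{FK,He}. We include a proof for our setting.

\begin{lem}\label{lem:triangular}
In Theorem \ref{thm:MET}, suppose that the Kraus operators of $\Psi$ are block upper triangular for fixed orthogonal projectors $P_1,\dots,P_m$ with sum $I$. Let $\Psi^b$ be the map whose Kraus operators are their $b$-th diagonal blocks. Then $\chi(\Psi)=\max_b\chi(\Psi^b)$.
\end{lem}
\begin{proof}
One inequality follows from $|\Psi_n|\ge\sum_b|\Psi^b_n|$. For the other, conjugate the Kraus operators by $\sum_b\epsilon^bP_b$, so that the block $(b,b')$ is multiplied by $\epsilon^{b'-b}$. The resulting cocycle $\Psi^{(\epsilon)}$ has the same exponent, and $|\Psi_n^{(\epsilon)}|$ decreases to $\sum_b|\Psi_n^b|$ as $\epsilon\downarrow0$. By monotone convergence,
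\[\chi(\Psi)\le\EE\Big[\frac1n\ln\sum_b|\Psi^b_n|\Big]\quad\text{for all }n.\]
The integrand tends almost surely to $\max_b\chi(\Psi^b)$. It is bounded above by the Birkhoff averages of $\ln^+|\Psi|$, which are uniformly integrable. Fatou's lemma concludes.
\end{proof}

Applied to the constant map $e^{\cL_R}$, the lemma gives
\begin{equation}\label{eq:alpha0}
\alpha_0=\min_{b\text{ factor of }\cH_R}\delta_b.
\end{equation}

\section{Measurement Records for Quantum Stochastic Master Equations}

\subsection{Reference measure and linear equation}

Our statements concern only the joint law of the trajectory and its record, so we may use its standard construction by a change of measure \cite{BH,BG,Pe}. Let $\Omega$ be the canonical space of records, $(\cF_t)$ its uncompleted filtration, and $\theta_t\omega=\omega(t+\cdot)-\omega(t)$. Under the reference measure $\QQ$, the $Y_i$ and $N_j$ are independent Wiener and unit rate Poisson processes. Let $\Phi_t$ solve
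\begin{equation}\label{eq:Phi}
d\Phi_t=\Big(\cL\,dt+\sum_{i\in\sD}\cD_i\,dY_i+\sum_{j\in\sJ}(\cJ_j-{\rm Id})(dN_j-dt)\Big)\Phi_{t-},\qquad\Phi_0={\rm Id}.
\end{equation}
Add independent Wiener processes $Y_k$, $k\in\sU$, and let $S_t$ solve
\begin{equation}\label{eq:S}
dS_t=\Big((G+\tfrac12|\sJ|)dt+\sum_{k\notin\sJ}C_k\,dY_k+\sum_{j\in\sJ}(C_j-I)dN_j\Big)S_{t-},\qquad S_0=I.
\end{equation}
Thus $S_t$ is a product of invertible propagators between jumps and of one operator $C_j$ at each jump. By It\^o's formula, $\Phi_t(X)$ is the average of $S_tXS_t^*$ over the added noises. Hence $\Phi_t$ is completely positive, its Kraus operators preserve all invariant subspaces, and
\begin{equation}\label{eq:supp}
S_t\supp X\subset\supp\Phi_t(X)\quad\text{a.s., for each }X\ge0.
\end{equation}
We have $\EE_\QQ\Phi_t=e^{t\cL}$ and, for each $t$, almost surely $\Phi_{t+s}=(\Phi_s\circ\theta_t)\Phi_t$ for all $s$. At integer times we choose a version for which this identity and complete positivity hold everywhere.

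The same statements hold for the maps $\Phi^R_t,\Phi^\cW_t,\Phi^a_t,\Phi^b_t$ built from the compressions to $\cH_R$, to an $R$-invariant $\cW$, to $\cH_a$ and to $\cH_b$. These maps are compressions of $\Phi_t$, and $(\Phi_tX)_R=\Phi^R_t(X_R)$. Under \textbf{SP} the matrix $S_{t,R}$ is invertible, so that
\begin{equation}\label{eq:SPsupp}
\supp\Phi_t^R(\sigma)=\supp\sigma\quad\text{a.s., whenever $\supp\sigma$ is $R$-invariant.}
\end{equation}

For $\rho\ge0$, the martingale $Z_t^\rho=\tr\Phi_t(\rho)$ defines a measure $\PP^\rho$ on $\Omega$ by $d\PP^\rho=Z^\rho_t\,d\QQ$ on $\cF_t$. Identities that hold $\QQ$-a.s.\ on bounded time intervals therefore hold $\PP^\rho$-a.s. If $\rho$ is a state, then under $\PP^\rho$ the process $\rho(t)=\Phi_t(\rho)/Z_t^\rho$ is the solution of \eqref{eq:SME} started at $\rho$, and $\omega$ is its record. In particular,
\begin{equation}\label{eq:ratio}
V(\rho(t))=\frac{\tr\Phi^R_t(\rho_R)}{Z_t^\rho}.
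\end{equation}
The cocycle identity gives the Markov property
\begin{equation}\label{eq:Markov}
\PP^\rho(\theta_t^{-1}A\,|\,\cF_t)=\PP^{\rho(t)}(A),\qquad\PP^\rho\circ\theta_t^{-1}=\PP^{e^{t\cL}\rho}.
\end{equation}
Since $\PP^\rho$ is linear in $\rho$, we can write $\PP^\rho(A)=\tr(\rho\,\Pi(A))$ with $0\le\Pi(A)\le I$. Consequently,
\begin{equation}\label{eq:POVM}
\PP^\rho(A^c)=0\quad\Longrightarrow\quad\Pi(A)\ge P_{\supp\rho}.
\end{equation}
Let $\Pch=\PP^{I/d}$. Then $\PP^\rho\le d\,\Pch$ for every state. As in \cite{BFPP}, there is a random matrix $M\ge0$ with $\tr M=d$ such that $\PP^\rho$ has density $\tr(\rho M)$ with respect to $\Pch$.

\begin{lem}\label{lem:interp}
For every state $\rho$, the variable $\ln^+|\Phi_1|$ is $\PP^\rho$-integrable. There are variables $\zeta_n$ such that, $\PP^\rho$-a.s., $\zeta_n/n\to0$ and
\[e^{-\zeta_n}\tr\Phi_{n+1}(X)\le\tr\Phi_t(X)\le e^{\zeta_n}\tr\Phi_n(X)\qquad(X\ge0,\ n\le t\le n+1).\]
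The same inequalities hold for $\Phi^R$.
\end{lem}
\begin{proof}
Let $\Xi_t$ solve \eqref{eq:Phi} with $N=0$. It is invertible and its inverse also solves a linear equation, so $\sup_{t\le1}\|\Xi_t^{\pm1}\|$ has all moments under $\QQ$. We have $\Phi_t=\Phi_{s,t}\Phi_s$, where $\Phi_{s,t}$ is the ordered product of the maps $\cJ_j$ at the jumps in $(s,t]$ and of maps $\Xi_{t'}\Xi_{s'}^{-1}$ between them. Using the operator norm induced by the trace norm, put
\[\zeta_0=\ln^+\sup_{0\le s\le t\le1}\|\Phi_{s,t}\|,\qquad\zeta_n=\zeta_0\circ\theta_n.\]
The inequalities follow, also for $\Phi^R$ because compression does not increase the norm. Moreover
\[\zeta_0\le\Big(1+\sum_jN_j(1)\Big)\Big(c+\ln^+\sup_{t\le1}\|\Xi_t\|+\ln^+\sup_{t\le1}\|\Xi_t^{-1}\|\Big)\in L^2(\QQ).\]
As $Z_1^\rho\in L^2(\QQ)$, we get $\zeta_0\in L^1(\PP^\rho)$. Finally $\PP^\rho(\zeta_n>\epsilon n)\le d\,\Pch(\zeta_0>\epsilon n)$ by \eqref{eq:Markov}. This is summable, so $\zeta_n/n\to0$.
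\end{proof}

\subsection{Stationary records and sectors}

\begin{lem}\label{lem:mixing}
The measures $\PP_a$ and $\PP_b$ are shift invariant and mixing. Their densities with respect to $\QQ$ on $\cF_t$ are $\tr\Phi^a_t(\pi_a)$ and $e^{\delta_bt}\tr(K_b\Phi_t^b(\sigma_b))$. There is $c_b<\infty$ such that
\begin{equation}\label{eq:decouple}
\PP_b(\theta_t^{-1}A\,|\,\cF_t)\le c_b\,\PP_b(A)\quad\text{for all }t\text{ and }A.
\end{equation}
\end{lem}
\begin{proof}
The equation $\cL_b^*(K_b)=-\delta_bK_b$ says that the operators \eqref{eq:Doob} generate a trace preserving semigroup. Their linear equation is solved by a conjugate of $e^{\delta_bt}\Phi_t^b$, which gives the density. In both cases we are thus dealing with the record of an SME started from a stationary state $\pi>0$, which attracts all states by Theorem \ref{thm:PF}. Apply \eqref{eq:Markov} to that SME. It gives shift invariance and, for $A\in\cF_s$,
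\[\PP^\pi(A\cap\theta_t^{-1}B)=\EE^\pi\big[\mathbf 1_A\tr\big(\Pi(B)e^{(t-s)\cL}\rho(s)\big)\big]\longrightarrow\PP^\pi(A)\PP^\pi(B).\]
It also gives \eqref{eq:decouple}, since every state is at most $\|\pi^{-1}\|\pi$.
\end{proof}

The next lemma transfers almost sure statements from the stationary laws to any initial state. It is a continuous time form of the sector decomposition of \cite{BGP}. Let $P_a$ project onto the sum of the minimal subspaces belonging to the sector $a$.

\begin{lem}\label{lem:Gamma}
If $\PP_a(A)=1$ for all sectors, then for every state $\rho$, $\PP^\rho$-a.s., $\theta_k\omega\in A$ for some integer $k$. There is a sector-valued variable $\Gamma$ with $\Gamma\circ\theta_t=\Gamma$ for all $t$ and $\PP_a(\Gamma=a)=1$ for all $a$. It satisfies $\PP^\rho(\Gamma=a)=\lim_t\tr(P_ae^{t\cL}\rho)$.
\end{lem}
\begin{proof}
By \eqref{eq:POVM}, $\Pi(A)\ge P_{\rm rec}$. Hence $\PP^\rho(\theta_k^{-1}A)\ge\tr(P_{\rm rec}e^{k\cL}\rho)\to1$, which proves the first claim.

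Choose finitely many events $A_l$ whose probabilities distinguish the $\PP_a$. Set $\Gamma(\omega)=a$ if $\frac1T\int_0^T\mathbf 1_{A_l}(\theta_t\omega)dt\to\PP_a(A_l)$ for all $l$, and give $\Gamma$ a fixed value elsewhere. It is shift invariant, and $\PP_a(\Gamma=a)=1$ by the ergodic theorem. Then $\Pi(\Gamma=a)\ge P_a$, so $\PP^\rho(\Gamma=a)\ge\tr(P_ae^{t\cL}\rho)$ for all $t$. The sum over $a$ of the right side tends to $1$, which gives the last claim.
\end{proof}

\section{Exact exponential stability}

\subsection{Preliminaries}

By Lemmas \ref{lem:interp} and \ref{lem:mixing}, Theorem \ref{thm:MET} applies under $\PP_a$ to each compressed cocycle, with $\theta=\theta_1$. Write $\chi_a$ for the exponent, and $\gamma_a=\chi_a(\Phi^a)$. Since $\pi_a>0$ on $\cH_a$,
\[\gamma_a=\lim_n\frac1n\EE_a\ln Z_n^{\pi_a}=\lim_n\frac1nD_n(\PP_a\|\QQ)\in[0,\infty).\]
In particular $\gamma_a$ depends only on the sector.

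\begin{prop}\label{prop:top}
The limit $h(a|b)$ exists. For every nonzero $R$-invariant $\cW$,
\[\chi_a(\Phi^\cW)=\gamma_a-\beta_a(\cW).\]
\end{prop}
\begin{proof}
By Lemma \ref{lem:mixing} and $K_b,\sigma_b>0$,
\[D_n(\PP_a\|\PP_b)=\EE_a\ln Z_n^{\pi_a}-\delta_bn-\EE_a\ln|\Phi_n^b|+O(1),\]
where both sides may be $+\infty$. Hence $h(a|b)$ exists and $\delta_b+h(a|b)=\gamma_a-\chi_a(\Phi^b)$. Now apply Lemma \ref{lem:triangular}.
\end{proof}

We treat the denominator and the numerator of \eqref{eq:ratio} in turn.

\begin{lem}\label{lem:denominator}
For every state $\rho$, $\frac1t\ln Z_t^\rho\to\gamma_\Gamma$ holds $\PP^\rho$-a.s.
\end{lem}
\begin{proof}
The density of $\PP^\rho$ with respect to $\Pch$ on $\cF_n$ is $d\cdot Z_n^\rho/|\Phi_n|$. It converges to $\tr(\rho M)$, which is positive $\PP^\rho$-a.s. Thus
\begin{equation}\label{eq:bounded}
\ln Z_n^\rho-\ln|\Phi_n|\ \text{ is bounded in $n$, }\PP^\rho\text{-a.s.}
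\end{equation}
Taking $\rho=\pi_a$, we see that $A=\{\frac1n\ln|\Phi_n|\to\gamma_\Gamma\}$ has full measure for every $\PP_a$.

For general $\rho$ and each $k$, we have $Z^\rho_{k+n}(\omega)=Z_k^\rho(\omega)Z_n^{\rho(k)}(\theta_k\omega)$. By \eqref{eq:Markov} and \eqref{eq:bounded}, the sequence $\ln Z^\rho_{k+n}-\ln|\Phi_n\circ\theta_k|$ is $\PP^\rho$-a.s.\ bounded in $n$. By Lemma \ref{lem:Gamma}, $\theta_k\omega\in A$ for some $k$. This gives the limit along integers, and Lemma \ref{lem:interp} extends it to real times.
\end{proof}

For $\sigma\ge0$ on $\cH_R$ define
\[\Lambda(\omega,\sigma)=\gamma_{\Gamma(\omega)}-\limsup_{n\to\infty}\frac1n\ln\tr\Phi^R_n(\omega)(\sigma),\]
and write $\Lambda(\omega,x)$ when $\sigma=|x\rangle\langle x|$. Since $|x+y\rangle\langle x+y|\le2|x\rangle\langle x|+2|y\rangle\langle y|$, the sets
\[F_\lambda(\omega)=\{x\in\cH_R:\Lambda(\omega,x)\ge\lambda\}\]
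are subspaces. Moreover $\Lambda(\omega,\sigma)\ge\lambda$ if and only if $\supp\sigma\subset F_\lambda(\omega)$.

\begin{prop}\label{prop:numerator}
There is a finite set $\Sigma\subset[\beta_*,\infty]$ such that for every state $\rho$, $\PP^\rho$-a.s., for all $\sigma\ge0$,
\[\frac1t\ln\tr\Phi^R_t(\sigma)\to\gamma_\Gamma-\Lambda(\omega,\sigma),\qquad\Lambda(\omega,\sigma)\in\Sigma,\qquad\Lambda(\omega,\sigma)\ge\beta_\Gamma.\]
If \textbf{SP} holds and $\cW$ is $R$-invariant, then $\Lambda(\omega,P_\cW)=\beta_\Gamma(\cW)$ holds $\PP^\rho$-a.s.
\end{prop}
\begin{proof}
Let $\Sigma_a$ be the finite set given by Theorem \ref{thm:MET} for $\Phi^R$ under $\PP_a$. By Proposition \ref{prop:top}, $\gamma_a-\Sigma_a\subset[\beta_a,\infty]$. Put $\Sigma=\bigcup_a(\gamma_a-\Sigma_a)$. There is an event $A$, of full measure for every $\PP_a$, on which $\frac1n\ln\tr\Phi_n^R(\sigma)$ converges to an element of $\Sigma_\Gamma$ for all $\sigma\ge0$. By Lemma \ref{lem:Gamma}, almost surely $\theta_k\omega\in A$ for some $k$. Since
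\[\Phi^R_{k+n}(\omega)(\sigma)=\Phi^R_n(\theta_k\omega)\big(\Phi^R_k(\omega)\sigma\big),\]
the same convergence holds at $\omega$. Lemma \ref{lem:interp} extends it to real times.

For the last claim, add to $A$ the condition $\Lambda(\omega,P_\cW)=\beta_\Gamma(\cW)$, which holds $\PP_a$-a.s.\ by Proposition \ref{prop:top}. By \eqref{eq:SPsupp}, $\Lambda(\omega,P_\cW)=\Lambda(\theta_k\omega,P_\cW)$.
\end{proof}

The law of $\theta_t\omega$ is again of the form $\PP^{\rho'}$, so the proposition applies to it too. Hence for each real $t\ge0$ and each $\rho$, $\PP^\rho$-a.s.,
\begin{equation}\label{eq:cov}
\Lambda(\omega,\sigma)=\Lambda\big(\theta_t\omega,\Phi^R_t(\omega)\sigma\big)\quad\text{for all }\sigma\ge0.
\end{equation}

\subsection{Theorem \ref{thm:exact} proof}

By \eqref{eq:ratio}, Lemma \ref{lem:denominator} and Proposition \ref{prop:numerator}, the limit exists and $\Lambda=\Lambda(\omega,\rho_{0,R})$. This gives all the claims except (1).

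If $\rho_0>0$, then $\PP^{\rho_0}\ge c\,\PP_a$ for some $c>0$. Also $\Lambda(\omega,\rho_{0,R})=\beta_a$ holds $\PP_a$-a.s., by Proposition \ref{prop:top}. So $\{\Lambda=\beta_a\}$ has positive probability.

Now let $\rho_0=|\psi\rangle\langle\psi|$. The kernel of $M(\omega)$ is a proper subspace. By Fubini's theorem, for almost every unit vector $\psi$ we have $\langle\psi,M\psi\rangle>0$ $\Pch$-a.s., and therefore $\PP_a\ll\PP^{\rho_0}$. Likewise, $\PP_a$-a.s., the vectors $\psi$ with $\Lambda(\omega,P_R\psi)>\beta_a$ lie in a proper subspace, because $\Lambda(\omega,P_R)=\beta_a$. So for almost every $\psi$ we have $\Lambda(\omega,P_R\psi)=\beta_a$ $\PP_a$-a.s. The two facts give (1).\hfill\qed

\subsection{Theorem \ref{thm:every} proof}

The subspace $F_\lambda(\omega)$ depends on the whole future of the record, whose law in turn depends on the state. We therefore study pairs: a vector $\psi$ that produces the record, and a vector $x$ that is driven by it. Fix $\lambda\in\Sigma$, write $F=F_\lambda$, and let
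\[\cZ=\big\{(\psi,x)\in\cH\times\cH_R\ :\ \PP^{|\psi\rangle\langle\psi|}(x\notin F)=0\big\}.\]
For subspaces, $\cE\times\cW\subset\cZ$ is equivalent to $\PP^{X}(\cW\not\subset F)=0$, where $X\ge0$ is any operator with support $\cE$.

\begin{lem}\label{lem:finite}
The set $\cZ$ is a finite union of products $\cE\times\cW$ of subspaces.
\end{lem}
\begin{proof}
A pair belongs to $\cZ$ if and only if, for $\Pch$-almost every $\omega$, it belongs to
\[\cZ_\omega=\big(\ker M(\omega)\times\cH_R\big)\cup\big(\cH\times F(\omega)\big).\]
This last condition is linear in $\psi\otimes x$: it says that $\psi\otimes x$ lies in $\mathcal N_\omega=\ker\big(M(\omega)\otimes P_{F(\omega)^\perp}\big)$.

Choose finitely many pairs in $\cZ$ whose tensors span the same space as $\{\psi\otimes x:(\psi,x)\in\cZ\}$. The set $\Omega'$ on which all these tensors lie in $\mathcal N_\omega$ has full measure, and $\cZ\subset\cZ_\omega$ for $\omega\in\Omega'$. Hence $\cZ=\bigcap_{\omega\in\Omega'}\cZ_\omega$. In finite dimension, $\bigcap_{\omega\in\Omega'}\mathcal N_\omega$ is the intersection of finitely many of its terms. So $\cZ$ is a finite intersection of sets $\cZ_\omega$, and expanding it gives the claim.
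\end{proof}

A subspace contained in a finite union of subspaces is contained in one of them. There are therefore finitely many maximal products $\cE\times\cW\subset\cZ$, and every subspace contained in $\cZ$ lies in one of them. We call them the \emph{components} of $\cZ$.

\begin{lem}\label{lem:components}
Let $\cE\times\cW$ be a component. Then $\cE$ is preserved by $G$ and the $C_k$ with $k\notin\sJ$, and $\cW$ is preserved by their compressions to $\cH_R$. For $j\in\sJ$, $C_j\cE\times C_{j,R}\cW\subset\cZ$.
\end{lem}
\begin{proof}
By \eqref{eq:Markov} and \eqref{eq:cov},
\[0=\PP^{P_\cE}(\cW\not\subset F)=\int\PP^{\Phi_t(\omega)P_\cE}\big\{\omega':\supp\Phi^R_t(\omega)P_\cW\not\subset F(\omega')\big\}\,d\QQ(\omega).\]
So $\supp\Phi_t(P_\cE)\times\supp\Phi^R_t(P_\cW)\subset\cZ$ holds $\QQ$-a.s. By \eqref{eq:supp},
\begin{equation}\label{eq:inZ}
S_t\cE\times S_{t,R}\cW\subset\cZ
\end{equation}
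almost surely for each $t$. Since $\cZ$ is closed and $S$ is right continuous, this holds almost surely for all $t$.

At each time the left side of \eqref{eq:inZ} lies in some component. For any component other than $\cE\times\cW$, this inclusion fails at $t=0$, hence for all small $t$. So $S_t\cE\subset\cE$ and $S_{t,R}\cW\subset\cW$ for all small $t$. Before the first jump, $(I-P_\cE)S_tP_\cE$ is a continuous semimartingale. As it vanishes near $0$, so do its quadratic variation and then its drift. Evaluating the integrands of \eqref{eq:S} at $t=0$ gives $(I-P_\cE)C_kP_\cE=0$ for $k\notin\sJ$, and $(I-P_\cE)GP_\cE=0$. The argument for $\cW$ is the same.

It follows that $S_t\cE=\cE$ and $S_{t,R}\cW=\cW$ up to the first jump. That jump has type $j$ with positive probability, and \eqref{eq:inZ} at that time is the last claim.
\end{proof}

For a state $\rho$ and $\sigma\ge0$ on $\cH_R$, put $p(\rho,\sigma)=\PP^\rho(\supp\sigma\subset F)$. Say that $(\rho,\sigma)$ \emph{passes the test} if some component satisfies $\tr(P_\cE\rho)>\frac12$ and $\supp\sigma\subset\cW$.

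\begin{lem}\label{lem:gap}
If $(\rho,\sigma)$ passes the test, then $p(\rho,\sigma)>\frac12$. Conversely, there is $\epsilon>0$ such that every pair with $p(\rho,\sigma)>1-\epsilon$ passes the test.
\end{lem}
\begin{proof}
For a component, \eqref{eq:POVM} gives $\PP^\rho(\cW\subset F)\ge\tr(P_\cE\rho)$. This is the first claim.

Suppose that pairs $(\rho_n,\sigma_n)$ fail the test while $p(\rho_n,\sigma_n)\to1$. We may assume $\rho_n\to\rho$. Then $\PP^{\rho_n}\to\PP^\rho$ in total variation, so $p(\rho,\sigma_n)\to1$. Consider the subspace $\cW_\rho=\{x:\PP^\rho(x\in F)=1\}$. The product $\supp\rho\times\cW_\rho$ lies in a component $\cE\times\cW$, and $\tr(P_\cE\rho_n)\to1$. Since the test fails, for large $n$ there is $x_n\in\supp\sigma_n\setminus\cW_\rho$.

Let $y_n$ be the normalized projection of $x_n$ onto $\cW_\rho^\perp$, and pass to a subsequence with $y_n\to y$. Since $\cW_\rho\subset F$ holds $\PP^\rho$-a.s.,
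\[\PP^\rho(y_n\in F)=\PP^\rho(x_n\in F)\ge p(\rho,\sigma_n)\to1.\]
If $y_n\in F(\omega)$ infinitely often, then $y\in F(\omega)$. Hence $\PP^\rho(y\in F)=1$. The unit vector $y$ then belongs to both $\cW_\rho$ and $\cW_\rho^\perp$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:every}]
(1) Let $\mathsf T$ consist of the components for all $\lambda\in\Sigma$, each labelled by its $\lambda$. The invariance properties are Lemma \ref{lem:components}. For fixed $\lambda$, \eqref{eq:Markov}, \eqref{eq:cov} and L\'evy's zero--one law give
\[p(\rho(n),\rho_R(n))=\PP^{\rho_0}(\Lambda\ge\lambda\,|\,\cF_n)\longrightarrow\mathbf 1_{\Lambda\ge\lambda}\quad\text{a.s.}\]
By Lemma \ref{lem:gap}, the pair $(\rho(n),\rho_R(n))$ passes the test for all large $n$ if $\Lambda\ge\lambda$, and fails it for all large $n$ otherwise. As $\Sigma$ is finite and contains $\Lambda$, this is \eqref{eq:tests}.

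(2) Note that \textbf{AP} implies \textbf{SP}. Fix $\lambda\in\Sigma$. For $j\in\sJ$, the invertible map $B=C_j\oplus C_{j,R}$ sends $\cZ$ into itself. The decreasing sequence of algebraic sets $B^n\cZ$ is eventually constant, so $B\cZ=\cZ$ and $B$ permutes the components. By Lemma \ref{lem:components} and \textbf{AP}, the space $\cW$ of every component is $R$-invariant. Since $S_{n,R}$ is invertible, \eqref{eq:supp} shows that, almost surely, $\supp\rho_R(n)\subset\cW$ forces $\supp\rho_{0,R}\subset\cW$, and thus $\cW(\rho_0)\subset\cW$.

Let $Q$ be the projector onto $\cW(\rho_0)$. On $\{\Lambda\ge\lambda\}$, the pair $(\rho(n),Q)$ therefore passes the test for all large $n$, and $p(\rho(n),Q)>\frac12$. On the other hand, by \eqref{eq:SPsupp} and \eqref{eq:cov},
\[p(\rho(n),Q)=\PP^{\rho_0}\big(\Lambda(\omega,Q)\ge\lambda\,|\,\cF_n\big)\longrightarrow\mathbf 1_{\Lambda(\omega,Q)\ge\lambda}.\]
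As $\lambda\in\Sigma$ was arbitrary, $\Lambda(\omega,Q)\ge\Lambda$. The reverse inequality follows from $\rho_{0,R}\le Q$. Finally, $\Lambda(\omega,Q)=\beta_\Gamma(\cW(\rho_0))$ by Proposition \ref{prop:numerator}.
\end{proof}

\section{Almost sure and mean rates compared}

\subsection{Theorem \ref{thm:gain} proof}

The following fact is known in discrete time \cite{BJPP,BGP}. It has a short direct proof.

\begin{lem}\label{lem:positive}
We have $h(a|b)=0$ if and only if $\PP_a=\PP_b$.
\end{lem}
\begin{proof}
One direction is clear. If $\PP_a\ne\PP_b$, these ergodic measures are mutually singular. So there are an integer $T$ and $A\in\cF_T$ with $\PP_a(A)>2c_b\PP_b(A)$. Let $f=\sum_{l=0}^{n-1}\mathbf 1_A\circ\theta_{lT}$. Successive conditioning and \eqref{eq:decouple} give $\EE_be^f\le(1+2c_b\PP_b(A))^n$. By the entropy inequality,
\[D_{nT}(\PP_a\|\PP_b)\ge\EE_af-\ln\EE_be^f\ge n\big(\PP_a(A)-2c_b\PP_b(A)\big).\qedhere\]
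\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gain}]
(1) The first sentence follows from the definition of $\beta_*$, \eqref{eq:alpha0} and Lemma \ref{lem:positive}. For the second we adapt the usual identifiability argument for hidden Markov chains \cite{BK}.

The process $x_t=(\Phi^a_t\pi_a,e^{\delta_bt}\Phi_t^b\sigma_b)$ lives in $\cB(\cH_a)\oplus\cB(\cH_b)$. It solves an equation of the form \eqref{eq:Phi} with coefficients $\hat\cA_l=\cA_l\oplus\cA_l^b$. Let $\varphi(X,X')=\tr X-\tr(K_bX')$. By Lemma \ref{lem:mixing}, $\PP_a=\PP_b$ if and only if $\varphi(x_t)$ vanishes identically, $\QQ$-a.s.

If a linear functional $\varphi'$ of $x_t$ vanishes identically, so do its drift and its predictable quadratic variation. By right continuity, $\varphi'(\hat\cA_lx_t)$ then vanishes identically for each letter $l$. By induction, $\PP_a=\PP_b$ implies $\varphi(\hat\cA_wx_0)=0$ for all $w$, which is \eqref{eq:words}. Conversely, $x_t$ stays in the span of the vectors $\hat\cA_wx_0$. The span of those with $|w|\le n$ grows strictly with $n$ until it becomes constant. Words of length less than the dimension of $\cB(\cH_a)\oplus\cB(\cH_b)$ therefore suffice.

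(2) Let $f_t=\sum_iu_iY_i(t)+\sum_ju_jN_j(t)$. It\^o's formula gives $\EE_\QQ[e^{f_t}\Phi^R_t]=e^{t\cL_R^u}$, and $\EE_af_t=t\,u\cdot\mathbf m_a$. By Jensen's inequality,
\[\EE_a\ln\frac{e^{f_n}|\Phi_n^R|}{Z_n^{\pi_a}}\le\ln\big|e^{n\cL_R^u}\big|.\]
Dividing by $n$ and using Proposition \ref{prop:top}, we get $u\cdot\mathbf m_a-\beta_a\le s(u)$. This is the first inequality.

The choice $u=0$ shows that the supremum is at least $\alpha_0$. By Theorem \ref{thm:PF}, $s(u)=\tr\cL_R^u(\sigma_u)$ for some state $\sigma_u$. The function $u\cdot\mathbf m_a-\tr\cL_R^u(\sigma)$ is continuous, concave in $u$, and affine in $\sigma$ on the compact convex set $\cS(\cH_R)$. The minimax theorem, followed by maximization in each coordinate of $u$, gives
\[\sup_u\big(u\cdot\mathbf m_a-s(u)\big)\ge\min_\sigma\sup_u\big(u\cdot\mathbf m_a-\tr\cL_R^u(\sigma)\big)=\min_\sigma\big(-\tr\cL_R(\sigma)+\alpha(\pi_a,\sigma)\big).\]
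Since $\cH_S$ is GAS, $\pi_a\in\cS(\cH_S)$, and the right side is at least $\alpha_0'+\alpha_1$.
\end{proof}

\subsection{Theorem \ref{thm:moments} proof}

For $\rho\in\cS(\cH)$ and $\sigma\in\cS(\cH_R)$, define under $\PP^\rho$
\begin{equation}\label{eq:L}
L_t=\frac{\tr\Phi^R_t(\sigma)}{Z_t^\rho},\qquad\rho(t)=\frac{\Phi_t(\rho)}{Z_t^\rho},\qquad\sigma(t)=\frac{\Phi_t^R(\sigma)}{\tr\Phi_t^R(\sigma)},
\end{equation}
the last one as long as $L_t>0$.

\begin{proof}[Proof of (1)]
Let $m_q(t)=\sup_{\rho,\sigma}\EE^\rho[L_t^q]$. It is at most $1$ by Jensen's inequality, and it is submultiplicative by \eqref{eq:Markov}. We can therefore define
\[\kappa(q)=-\lim_{t\to\infty}\frac1t\ln m_q(t)=\sup_{t>0}\Big(-\frac1t\ln m_q(t)\Big).\]
Put $\bar m_q(t)=\EE_\QQ\big[|\Phi_t^R|^q|\Phi_t|^{1-q}\big]$. By \eqref{eq:ratio}, $\EE^\rho[V(\rho(t))^q]\le m_q(t)\le\bar m_q(t)$ for every state. If $\rho\ge cI$, then $\EE^\rho[V(\rho(t))^q]\ge c\,\bar m_q(t)$. So $\kappa(q)$ is the limit in the statement, and it is also the decay rate of $\bar m_q$.

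H\"older's inequality for $\bar m_q$ shows that $\kappa$ is concave. Since $\bar m_1(t)=|e^{t\cL_R}|$, we have $\kappa(1)=\alpha_0$. The bounds $\EE V\le\EE V^q\le(\EE V)^q$ give $q\alpha_0\le\kappa(q)\le\alpha_0$. Theorem \ref{thm:exact}(1) gives $\kappa(q)\le q\beta_*$.

For the lower bound as $q\to0$ we may suppose $\beta_*>0$. Fix $0<\beta<\beta_*$. The variable $\xi_T=|\Phi^R_T|/|\Phi_T|\le1$ is the value of $V$ along the trajectory started at $I/d$. By Theorem \ref{thm:exact},
\[\sup_\rho\PP^\rho(\xi_T>e^{-\beta T})\le\epsilon_T:=d\,\Pch(\xi_T>e^{-\beta T})\longrightarrow0.\]
We have $L_T\le\xi_T|\Phi_T|/Z_T^\rho$ and $\EE^\rho[|\Phi_T|/Z_T^\rho]\le d$. For $q<1$ and large $T$, H\"older's inequality gives
\[m_q(T)\le d^{\,q}\Big(\epsilon_T+(1-\epsilon_T)e^{-\beta Tq/(1-q)}\Big)^{1-q}.\]
Hence $\liminf_{q\to0}\kappa(q)/q\ge(1-\epsilon_T)\beta-T^{-1}\ln d$. Letting $T\to\infty$ and $\beta\uparrow\beta_*$ proves that $\kappa(q)/q\to\beta_*$.

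If $\beta_*=\alpha_0$, the bounds above give $\kappa(q)=q\alpha_0$. Otherwise the concave function $\kappa(q)-q\alpha_0$ is positive for small $q$ and vanishes at $1$, so it is positive on $(0,1)$.
\end{proof}

\begin{proof}[Proof of (2)]
Under \textbf{SP}, $\tr\Phi_t^R(\sigma)>0$ for all states $\sigma$. So \eqref{eq:L} defines a Markov process on the compact set $\cS(\cH_S)\times\cS(\cH_R)$, which is the boundary process. Its semigroup is
\[\mathcal P_tf(\rho,\sigma)=\EE_\QQ\big[Z_t^\rho f(\rho(t),\sigma(t))\big],\]
the integrand being $0$ when $Z_t^\rho=0$. By dominated convergence it preserves continuous functions.

The function $g(\rho,\sigma)=-\tr\cL_R(\sigma)+\alpha(\rho,\sigma)$ is continuous, since the $v_{j,R}$ are bounded away from $0$. Under $\PP^\rho$, It\^o's formula applied to \eqref{eq:Phi} gives, as in \cite{BPT},
\[-d\ln L_t=g\,dt+\sum_{i\in\sD}(r_i-r_{i,R})dW_i+\sum_{j\in\sJ}\ln\frac{v_j}{v_{j,R}}\,(dN_j-v_jdt),\]
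with coefficients evaluated at $(\rho(t-),\sigma(t-))$. The functions $r_i-r_{i,R}$ and $v_j\ln^2(v_j/v_{j,R})$ are bounded, so the stochastic integrals are martingales. With Jensen's inequality,
\begin{equation}\label{eq:Khas}
\int_0^T\mathcal P_tg(\rho,\sigma)dt=-\EE^\rho\ln L_T\ge-\frac1q\ln m_q(T).
\end{equation}
Integrate against an invariant measure $\mu$, divide by $T$, and let $T\to\infty$ and then $q\to0$. This gives $\int g\,d\mu\ge\beta_*$.

Now start from $(\pi_a,\sigma)$ with $\sigma>0$ and $\beta_a=\beta_*$. By Proposition \ref{prop:top}, $-\frac1n\EE_a\ln L_n\to\beta_*$. Any limit point $\mu$ of the laws of the process averaged over $[0,n]$ is invariant, and the equality in \eqref{eq:Khas} gives $\int g\,d\mu=\beta_*$.
\end{proof}

\subsection{Corollary \ref{cor:dist} proof}

We may use the Hilbert--Schmidt norm. Positivity of $\rho$ gives $\|P_S\rho P_R\|^2\le V(1-V)$ and $\|\rho_R\|^2\le V^2$, with equalities for pure states. So $\Delta^2\le2V$ for all states, and $\Delta^2\ge V$ for pure ones. This gives both upper bounds. If $\sU=\emptyset$, pure states stay pure, which gives the almost sure equality.

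By homogeneity and compactness, there is $c>0$ such that $\int\|A\psi\|\|B\psi\|d\psi\ge c\|A\|\|B\|$ for all matrices $A,B$, where $d\psi$ is the uniform probability on the unit sphere. For $\sU=\emptyset$ it follows that
\[\sup_{\rho_0}\EE[\Delta(\rho(t))]\ge\int\EE_\QQ\big[\|P_RS_t\psi\|\|S_t\psi\|\big]d\psi\ge c\,\bar m_{1/2}(t).\]
The right side decays at rate $\kappa(\frac12)$.\hfill\qed

\section{Consequences and examples}

\textbf{The gain over $\beta_0$ is unbounded.} Let $\cH$ have orthonormal basis $e_0,e_+,e_-$, with $\cH_S=\mathbb Ce_0$ and $H=0$. Take three diffusive channels
\[C_\pm=|e_0\rangle\langle e_\pm|,\qquad C_0=\ell\big(|e_+\rangle\langle e_+|-|e_-\rangle\langle e_-|\big),\qquad\ell>0.\]
Then $\alpha_0=\alpha_0'=1$. The choice $\sigma=I/2$ gives $\alpha_1=0$, so $\beta_0=1$. There is one sector, whose record is a standard Wiener process. The factors are $\mathbb Ce_\pm$, with $\delta_\pm=1$, and their records have drift $\pm2\ell$ in channel $0$. Both relative entropy rates equal $2\ell^2$. Theorem \ref{thm:every}(2) gives
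\[\Lambda=1+2\ell^2\quad\text{a.s., whenever }V(\rho_0)>0.\]

Now take $H=|e_+\rangle\langle e_-|+|e_-\rangle\langle e_+|$ instead. We still have $\beta_0=\alpha_0=1$, but $\cH_R$ is a single factor with $K_b=I$ and $\sigma_b=I/2$. Its mean signals are those of the target. However, for the word $00$ the two sides of \eqref{eq:words} are $0$ and $4\ell^2$. Hence $\beta_*>\beta_0$: the correlations of the record alone increase the rate.

\bigskip

\noindent\textbf{Jumps can make the exponent random within a sector.} Let $\cH=\mathbb C^2\otimes\mathbb C^2$, with basis $e_S,e_R$ for the first factor and the eigenbasis $e_\pm$ of the Pauli matrix $\tau_z$ for the second. Let $\cH_S=e_S\otimes\mathbb C^2$ and $H=0$. Take diffusive channels $C_0=|e_S\rangle\langle e_R|\otimes I$ and $C_1=\ell\,I\otimes\tau_z$, with $\ell>0$, and one counting channel $I\otimes\tau_x$. There is one sector and one factor, and \textbf{SP} holds. Assumption \textbf{AP} fails, since a jump exchanges $e_R\otimes e_+$ and $e_R\otimes e_-$.

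Let $\rho_0$ be the equal mixture of $e_R\otimes e_+$ and $e_S\otimes e_-$. Solving \eqref{eq:S} gives
\[V(\rho(t))=\frac{e^{-t}}{y(t)+\exp\big(-4\ell\int_0^t(-1)^{N(s-)}dY_1(s)\big)},\qquad y(t)=e^{-t}+\Big(\int_0^te^{-s/2}dY_0(s)\Big)^2.\]
The law $\PP^{\rho_0}$ is the equal mixture of the laws of the two pure states. Under each of them, the law of $Y_0$ is absolutely continuous with respect to Wiener measure, because the $\QQ$-martingale $y$ is bounded in $L^2$. So $y(t)$ has a positive finite limit. The integral against $Y_1$ is asymptotic to $2\ell t$ under the first law and to $-2\ell t$ under the second. Thus $\Lambda$ takes the values $1$ and $1+8\ell^2$, each with probability $\frac12$, and the formula of Theorem \ref{thm:every}(2) does not extend to this case.

\bigskip

\noindent\textbf{There is no general algorithm for $\beta_*$.} Theorem \ref{thm:gain} decides whether $\beta_*>\alpha_0$ by a finite test, whereas the value of $\beta_*$ involves the limits $h(a|b)$. A reduction in the manner of \cite{TB} shows that this value cannot always be computed.

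Let $A_1,\dots,A_m$ be integer $3\times3$ matrices. For a large integer $c$, the matrix $cI-\sum_jA_j^*A_j$ is strictly diagonally dominant with positive diagonal. It is therefore positive definite and equal to $\sum_i|w_i\rangle\langle w_i|$ for some integer vectors $w_i$. On $\mathbb Ce_0\oplus\mathbb C^3$ take $H=0$, counting channels $1\oplus A_j$ and diffusive channels $|e_0\rangle\langle w_i|$. Then $\mathbb Ce_0$ is GAS, $\PP_a=\QQ$, $\gamma_a=0$, and
\[S_{t,R}=e^{(m-c)t/2}A_{j_n}\cdots A_{j_1},\]
where $j_1,\dots,j_n$ are the types of the jumps up to time $t$. If some product of the $A_j$ vanishes, it almost surely occurs in the record, and $\beta_*=\infty$. Otherwise all products have norm at least $1$, and $\beta_*\le c-m$. The existence of a vanishing product is undecidable \cite{Pa}. So is, therefore, the finiteness of $\beta_*$ for equations with integer coefficients.

\begin{thebibliography}{99}
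\small

\bibitem{ABP} N.~H. Amini, M.~Bompais, C.~Pellegrini, Exponential selection and feedback stabilization of invariant subspaces of quantum trajectories, arXiv:2310.04599.

\bibitem{Ar} L.~Arnold, A formula connecting sample and moment stability of linear stochastic systems, \emph{SIAM J. Appl. Math.} 44 (1984).

\bibitem{BG} A.~Barchielli, M.~Gregoratti, \emph{Quantum Trajectories and Measurements in Continuous Time: The Diffusive Case}, Springer, 2009.

\bibitem{BH} A.~Barchielli, A.~S. Holevo, Constructing quantum measurement processes via classical stochastic calculus, \emph{Stochastic Process. Appl.} 58 (1995).

\bibitem{BN} B.~Baumgartner, H.~Narnhofer, The structures of state space concerning quantum dynamical semigroups, \emph{Rev. Math. Phys.} 24 (2012).

\bibitem{BFPP} T.~Benoist, M.~Fraas, Y.~Pautrat, C.~Pellegrini, Invariant measure for quantum trajectories, \emph{Probab. Theory Related Fields} 174 (2019); Invariant measure for stochastic Schr\"odinger equations, \emph{Ann. Henri Poincar\'e} 22 (2021).

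\bibitem{BGP} T.~Benoist, L.~Greggio, C.~Pellegrini, Exponentially fast selection of sectors for quantum trajectories beyond non demolition measurements, arXiv:2407.18864.

\bibitem{BJPP} T.~Benoist, V.~Jak\v si\'c, Y.~Pautrat, C.-A. Pillet, On entropy production of repeated quantum measurements I. General theory, \emph{Comm. Math. Phys.} 357 (2018).

\bibitem{BP} T.~Benoist, C.~Pellegrini, Large time behavior and convergence rate for quantum filters under standard non demolition conditions, \emph{Comm. Math. Phys.} 331 (2014).

\bibitem{BPT} T.~Benoist, C.~Pellegrini, F.~Ticozzi, Exponential stability of subspaces for quantum stochastic master equations, \emph{Ann. Henri Poincar\'e} 18 (2017), arXiv:1512.00732.

\bibitem{BK} D.~Blackwell, L.~Koopmans, On the identifiability problem for functions of finite Markov chains, \emph{Ann. Math. Statist.} 28 (1957).

\bibitem{DG} P.~Duarte, T.~Graxinha, H\"older continuity of Lyapunov exponents for non-invertible and non-compact random cocycles, arXiv:2506.04124.

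\bibitem{EHK} D.~E. Evans, R.~H\o egh-Krohn, Spectral properties of positive maps on $C^*$-algebras, \emph{J. London Math. Soc.} 17 (1978).

\bibitem{FK} H.~Furstenberg, Y.~Kifer, Random matrix products and measures on projective spaces, \emph{Israel J. Math.} 46 (1983).

\bibitem{GL} J.~P. Garrahan, I.~Lesanovsky, Thermodynamics of quantum jump trajectories, \emph{Phys. Rev. Lett.} 104 (2010).

\bibitem{He} H.~Hennion, Loi des grands nombres et perturbations pour des produits r\'eductibles de matrices al\'eatoires ind\'ependantes, \emph{Z. Wahrsch. Verw. Gebiete} 67 (1984).

\bibitem{JPW} V.~Jak\v si\'c, C.-A. Pillet, M.~Westrich, Entropic fluctuations of quantum dynamical semigroups, \emph{J. Stat. Phys.} 154 (2014).

\bibitem{Kh} R.~Z. Khasminskii, Necessary and sufficient conditions for the asymptotic stability of linear stochastic systems, \emph{Theory Probab. Appl.} 12 (1967).

\bibitem{LZGD} W.~Liang, J.~Zhang, G.~Guo, D.~Dong, Measurement-based feedback of open quantum systems: a control-theoretic review and tutorial, arXiv:2609.06111.

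\bibitem{Pa} M.~S. Paterson, Unsolvability in $3\times3$ matrices, \emph{Stud. Appl. Math.} 49 (1970).

\bibitem{Pe} C.~Pellegrini, Markov chains approximation of jump--diffusion stochastic master equations, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 46 (2010).

\bibitem{Ru} D.~Ruelle, Ergodic theory of differentiable dynamical systems, \emph{Publ. Math. IH\'ES} 50 (1979).

\bibitem{TV} F.~Ticozzi, L.~Viola, Quantum Markovian subsystems: invariance, attractivity, and control, \emph{IEEE Trans. Automat. Control} 53 (2008).

\bibitem{TB} J.~N. Tsitsiklis, V.~D. Blondel, The Lyapunov exponent and joint spectral radius of pairs of matrices are hard, when not impossible, to compute and to approximate, \emph{Math. Control Signals Systems} 10 (1997).

\end{thebibliography}

\end{document}
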